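\documentclass[reqno]{amsart}
\usepackage{amssymb, amsmath}
\usepackage{mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\seq}{\subseteq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cl}{{\sf C}}
\newcommand{\Dl}{{\sf D}}
\newcommand{\Ol}{{\sf O}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cont}{2^{\aleph_0}}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Rad}{Rad}

\title[Finite equational domains]{Finite equational domains, their quotients, and the three-element case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
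\begin{abstract}
An algebra is an equational domain if its solution sets of systems of polynomial equations are closed under finite unions. We prove that, up to polynomial equivalence, there are continuum many equational domains with three elements. This settles the one size for which the count was left undetermined by Aichinger, Behrisch, and Rossi. We obtain the result in two stronger forms. First, for every finite size greater than two, continuum many equational domains are simple and have a semilattice operation. Second, every non-trivial finite algebra is the quotient modulo the monolith of continuum many equational domains with just one more element.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}
This paper is about the finite algebras whose solution sets of equations form a topology, and about how many such algebras there are. We first recall the classical situation and its translation to general algebra, and then state the problem and our results.

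Let $K$ be a field. Each set $E$ of polynomials in $n$ variables over $K$ has a set of common zeros $\Sol(E)\seq K^{n}$, and such \emph{affine sets} are evidently closed under intersections. They are closed under finite unions, too, because
\begin{equation}\label{eq:union}
\Sol(E)\cup\Sol(E')=\Sol(\{pq\mid p\in E,\ q\in E'\}).
\end{equation}
It is to \eqref{eq:union} that the Zariski topology owes its existence. Among non-trivial commutative rings, \eqref{eq:union} singles out the integral domains.

Equations and their solutions make sense over any algebra $A$. All that matters is the collection of operations allowed on either side of an equation. This is a \emph{clone} on $A$, that is, a set of finitary operations that contains the projections and is closed under composition. If coefficients are allowed, as in the classical case, the relevant clone is the clone $\Pol A$ of polynomial operations. Clones of this form are precisely the \emph{constantive} ones, those that contain all constant operations. Two algebras on the same set are \emph{polynomially equivalent} if they have the same polynomial operations. A clone is \emph{equationally additive} if, for each $n$, the union of two affine subsets of $A^{n}$ is affine. The corresponding algebras are the \emph{equational domains} of Daniyarova, Myasnikov, and Remeslennikov \cite{DMR}. Throughout this paper the term refers to equations with coefficients. Thus, to count equational domains on a set up to polynomial equivalence is to count the constantive equationally additive clones on it.

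A finite set carries countably many operations, and hence at most $\cont$ clones. On two elements, seven clones are constantive \cite{Post}. On three or more, $\cont$ are, as \'Agoston, Demetrovics, and Hann\'ak \cite{ADH} showed in answer to a question of McKenzie. Aichinger, Behrisch, and Rossi \cite{ABR} carried out the analogous count for equationally additive clones. They found $\cont$ of them on each finite set with at least three elements, and $\cont$ constantive ones on each finite set with at least four. On three elements they obtained infinitely many constantive ones. To our knowledge, whether there are uncountably many has remained open. We show that there are, thereby completing Table~\ref{tab:count}.

\begin{table}[h!]
\begin{tabular}{|l|c|c|c|}
\hline
\textbf{Clones on a finite set $A$} & $|A|=2$ & $|A|=3$ & $|A|\geq 4$\\ \hline
Constantive & $7$ & $\cont$ & $\cont$\\ \hline
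Equationally additive & $\aleph_{0}$ & $\cont$ & $\cont$\\ \hline
Both & $2$ & $\cont$ (Corollary \ref{cor:three}) & $\cont$\\ \hline
\end{tabular}
\vspace{0.3cm}
\caption{Numbers of clones. The first row is from \cite{Post,ADH}, and the other unmarked entries are from \cite{ABR}.}\label{tab:count}
\end{table}

We prove two theorems about finite sets of arbitrary size, either of which supplies the missing entry. Theorem \ref{thm:simple} states that each finite set with at least three elements carries $\cont$ pairwise polynomially inequivalent \emph{simple} equational domains, all with the same semilattice operation. Its proof is elementary. It also tells us exactly which clones defined by a restriction on the images of their operations have uncountably many extensions (Corollary \ref{cor:dichotomy}). Theorem \ref{thm:quotient} states that for \emph{every} finite algebra $B$ with $|B|\geq 2$ there are $\cont$ pairwise polynomially inequivalent equational domains of size $|B|+1$ whose quotient modulo the monolith is $B$, up to polynomial equivalence. (The \emph{monolith} of an algebra is its least non-identity congruence, if there is one.) Here the construction depends on the local structure of $B$, in the sense of tame congruence theory \cite{HM}.

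Affine sets alone cannot distinguish the algebras in question, for over a finite equational domain every set of tuples is affine (Lemma \ref{lem:discrete}). What does vary is the coordinate algebra of an affine set. In Section \ref{s:simple} we therefore exhibit a sequence of affine sets, and a sequence of operations, such that a certain function enters the coordinate algebra of the $m$th set if, and only if, the $m$th operation is adjoined. Section \ref{s:quotient} deals with prescribed quotients, and Section \ref{s:three} returns to three elements.

Let us indicate what we take from earlier work. The method of separating a sequence of symmetric operations by invariant relations goes back to Janov and Mu\v{c}nik \cite{JM}, and the tuples that make up our sets $S_{n}$ below are those used in \cite{ADH}. The operations in those two papers take only two values, so they belong to any clone that contains all characteristic functions. Ours are designed to stay independent in such a clone. The idea of attaining equational additivity by adding one element to a given algebra is from \cite{ABR}. A construction that yields one clone for each algebra cannot settle the three-element case, since there are only seven constantive clones to start from. The point of Theorem \ref{thm:quotient} is that a single algebra already yields $\cont$. In its Abelian case we compare functions by substitution of operations from a fixed clone, as in the theory of minors \cite{Pippenger,Lehtonen}.

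Finally, two known finiteness results help to situate ours. Pinus \cite{Pinus} proved that the equationally additive clones on a finite set give rise to only finitely many collections of affine sets. Aichinger, Mayr, and McKenzie \cite{AMM} proved that only countably many clones on a finite set contain an edge operation. In particular, the semilattice operation in Theorem \ref{thm:simple} cannot be traded for a Mal'cev or a near-unanimity operation. For background on clones, including those whose operations have restricted images, see \cite{Lau}.

\section{Affine sets and coordinate algebras}\label{s:affine}
Notation:
\begin{itemize}
\item $A$ is a finite set with at least two elements.
\item $\Cl$ is a constantive clone on $A$, and $\Cl_{n}$ is the set of its $n$-ary members, $n\geq 1$.
\item $\langle G\rangle$ is the clone generated by a set $G$ of operations.
\end{itemize}
By a congruence of $\Cl$ we mean a congruence of the algebra $(A,\Cl)$. Functions of one variable are applied to tuples componentwise.

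\subsection{The Galois connection}
For $E\seq\Cl_{n}\times\Cl_{n}$ and $S\seq A^{n}$ we set
\begin{align*}
\Sol(E)&\coloneqq\{x\in A^{n}\mid p(x)=q(x)\text{ for all }(p,q)\in E\},\\
\Rad(S)&\coloneqq\{(p,q)\in\Cl_{n}\times\Cl_{n}\mid p(x)=q(x)\text{ for all }x\in S\}.
\end{align*}
These operators form a Galois connection. The \emph{affine sets} are the sets of the form $\Sol(E)$, equivalently, those fixed by $\Sol\circ\Rad$. The following observation is standard.

\begin{lemma}\label{lem:discrete}
The following are equivalent.
\begin{enumerate}[\textup{(}i\textup{)}]
\item $\Cl$ is equationally additive.
\item For each $n$, every subset of $A^{n}$ is affine.
\end{enumerate}
Both hold if there is a two-element set $N\seq A$ such that $\Cl$ contains all operations with values in $N$.
\end{lemma}
\begin{proof}
The empty set is defined by equating two distinct constants, and a singleton $\{(a_{1},\ldots,a_{n})\}$ by the equations $x_{i}=a_{i}$. As $A^{n}$ is finite, (i) implies (ii). The converse is trivial. For the last statement, write $N=\{c,d\}$. Given $S\seq A^{n}$, let $p$ take the value $c$ on $S$ and $d$ elsewhere. Then $S$ is the solution set of $p(x)=c$.
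\end{proof}

\subsection{Coordinate algebras}
For non-empty $S\seq A^{m}$, the \emph{coordinate algebra} of $S$ is $\Cl_{m}/\Rad(S)$. Evaluation at the points of $S$ represents it as a subdirect power of $(A,\Cl)$, namely
\[
\Cl[S]\coloneqq\{p|_{S}\mid p\in\Cl_{m}\}\seq A^{S}.
\]
We write $\pi_{1},\ldots,\pi_{m}\colon S\to A$ for the coordinate functions. Operations on $A$ act on $A^{S}$ pointwise.

\begin{lemma}\label{lem:coordinate}
Suppose $\Cl=\langle G\rangle$. If $P\seq A^{S}$ contains $\pi_{1},\ldots,\pi_{m}$ and is closed under each operation in $G$, then $\Cl[S]\seq P$.
\end{lemma}
\begin{proof}
The operations under which $P$ is closed form a clone, which therefore includes $\Cl$. For $p\in\Cl_{m}$ we have $p|_{S}=p(\pi_{1},\ldots,\pi_{m})\in P$.
\end{proof}

\section{Simple equational domains}\label{s:simple}
In this section we assume:
\begin{itemize}
\item $A=\{0,1,\ldots,k-1\}$, with $k\geq 3$.
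\item $M=A\setminus\{0\}$.
\item $\sqcap$ is the semilattice operation on $A$ given by $x\sqcap x=x$, and $x\sqcap y=0$ for $x\neq y$.
\end{itemize}

\subsection{The operations}
\begin{definition}\label{def:deficient}
An operation on $A$ is \emph{deficient} if it omits some value in $M$. We write $\Dl$ for the set of deficient operations.
\end{definition}
Since $|M|\geq2$, every operation with values in a set of the form $\{0,c\}$ is deficient. In particular, so are the constants.

\begin{definition}\label{def:fn}
For $n\geq 4$, let $S_{n}$ be the set of tuples in $\{1,2\}^{n}$ in which the number of entries equal to $1$ is either $1$ or $n-1$. Set
\[
R_{n}\coloneqq S_{n}\cup\{(c,\ldots,c)\mid 2\leq c\leq k-1\}\seq M^{n},
\]
and define $f_{n}\colon A^{n}\to A$ by
\[
f_{n}(x)\coloneqq
\begin{cases}
1 & \text{if } x\in S_{n},\\
c & \text{if } x=(c,\ldots,c)\text{ with }c\geq 2,\\
0 & \text{if } x\notin R_{n}.
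\end{cases}
\]
\end{definition}

\subsection{The coordinate algebra of $R_{m}$}
For $m\geq 4$ we consider the following set of functions on $R_{m}$:
\begin{equation}\label{eq:Pm}
P_{m}\coloneqq\{\pi_{1},\ldots,\pi_{m}\}\cup\{u\in A^{R_{m}}\mid u(R_{m})\neq M\}.
\end{equation}
Thus, a member of $P_{m}$ whose image is exactly $M$ must be a coordinate function. Note that the $m$ coordinate functions are distinct.

\begin{lemma}\label{lem:main}
Let $m\geq 4$.
\begin{enumerate}[\textup{(}i\textup{)}]
\item $f_{m}|_{R_{m}}\notin P_{m}$.
\item $P_{m}$ is closed under $\sqcap$ and under all deficient operations.
\item $P_{m}$ is closed under $f_{n}$ whenever $n\geq 4$ and $n\neq m$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The image of $f_{m}|_{R_{m}}$ is $M$. This function is constantly $1$ on $S_{m}$, whereas each coordinate function takes the value $2$ somewhere on $S_{m}$.

\smallskip\noindent (ii) A function obtained by applying a deficient operation omits a value in $M$, so it lies in $P_{m}$. If $u,v\in P_{m}$, then either $u=v=u\sqcap v$, or $u\sqcap v$ takes the value $0$. In both cases $u\sqcap v\in P_{m}$.

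\smallskip\noindent (iii) Let $u_{1},\ldots,u_{n}\in P_{m}$ and $u\coloneqq f_{n}(u_{1},\ldots,u_{n})$. We may assume $u(R_{m})=M$, and we must show that $u$ is a coordinate function. Since $u$ omits $0$, the map $h\coloneqq(u_{1},\ldots,u_{n})$ sends $R_{m}$ into $R_{n}$. Since $u$ takes each value $c\geq 2$, and $f_{n}^{-1}(c)=\{(c,\ldots,c)\}$, so does each $u_{i}$. Hence
\[
M\setminus\{1\}\seq u_{i}(R_{m})\seq M\qquad (i=1,\ldots,n).
\]
By \eqref{eq:Pm}, each $u_{i}$ either is a coordinate function or omits the value $1$.

Let $w_{j}$ be the number of indices $i$ with $u_{i}=\pi_{j}$, and set $w\coloneqq w_{1}+\cdots+w_{m}$, so that $w\leq n$. For $x\in R_{m}$, the number of entries of $h(x)$ equal to $1$ is then
\begin{equation}\label{eq:count}
\sum_{j\,:\,x_{j}=1}w_{j}.
\end{equation}
As $u$ takes the value $1$, some $w_{j}$ is non-zero. As $h(x)\in R_{n}$, the number \eqref{eq:count} is always $0$, $1$, or $n-1$. Applying this to the tuple in $S_{m}$ whose only $1$ is in position $j$, and to the one whose only $2$ is in position $j$, we obtain
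\begin{equation}\label{eq:weights}
w_{j}\in\{0,1,n-1\}\quad\text{and}\quad w-w_{j}\in\{0,1,n-1\}\qquad(j=1,\ldots,m).
\end{equation}

Suppose that no $w_{j}$ is zero. Then $w-w_{j}\geq m-1>1$, so $w-w_{j}=n-1$ for each $j$. Since $w\leq n$, this forces $w_{j}=1$ for each $j$ and $w=n$. Thus $m=n$, contrary to our hypothesis.

Therefore some $w_{l}$ is zero, and \eqref{eq:weights} with $j=l$ gives $w\in\{1,n-1\}$. Pick $j$ with $w_{j}\neq0$. If $w_{j}<w$, then $w=n-1$ and $w_{j}=1$. But then $w-w_{j}=n-2$, which \eqref{eq:weights} excludes because $n\geq4$. So $w_{j}=w$: the function $\pi_{j}$ occurs among the $u_{i}$, and no other coordinate function does.

Now let $x\in R_{m}$. If $x_{j}=1$, then $h(x)\in R_{n}$ has an entry equal to $1$, so $h(x)\in S_{n}$ and $u(x)=1$. If $x_{j}\neq 1$, then $h(x)$ has no entry equal to $1$, so it is a constant tuple. One of its entries is $x_{j}$, whence $u(x)=x_{j}$. This proves $u=\pi_{j}$.
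\end{proof}

\subsection{The count}
\begin{theorem}[Simple equational domains]\label{thm:simple}
For $J\seq\{4,5,\ldots\}$, set
\[
\Cl^{J}\coloneqq\big\langle\,\Dl\cup\{\sqcap\}\cup\{f_{n}\mid n\in J\}\,\big\rangle.
\]
Each $\Cl^{J}$ is constantive and equationally additive, the algebra $(A,\Cl^{J})$ is simple, and $\Cl^{J}\seq\Cl^{J'}$ if, and only if, $J\seq J'$.

Consequently, on each finite set with at least three elements there are, up to polynomial equivalence, exactly $\cont$ simple equational domains with a semilattice operation.
\end{theorem}
\begin{proof}
The set $\Dl$ contains the constants and all operations with values in $\{0,1\}$. So $\Cl^{J}$ is constantive, and it is equationally additive by Lemma \ref{lem:discrete}.

Suppose a congruence of $\Cl^{J}$ identifies two distinct elements $x$ and $y$. For $c\in M$, the unary operation that sends $x$ to $c$ and all other elements to $0$ is deficient. Hence the congruence identifies each $c\in M$ with $0$, which proves simplicity.

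If $m\geq4$ and $m\notin J$, then $\Cl^{J}[R_{m}]\seq P_{m}$ by Lemma \ref{lem:coordinate} and items (ii) and (iii) of Lemma \ref{lem:main}. Item (i) then gives $f_{m}\notin\Cl^{J}$. Thus $J=\{m\geq 4\mid f_{m}\in\Cl^{J}\}$, and the assertion about inclusions follows. This yields $\cont$ clones, and there cannot be more.
\end{proof}

Call a family $\mathcal{H}$ of proper subsets of $A$ a \emph{complex} if it contains the singletons and is closed under taking subsets. The projections, together with the operations whose image belongs to $\mathcal{H}$, form a constantive clone $\Ol(\mathcal{H})$. We can now determine when it has few extensions. The finite alternative below is classical.

\begin{corollary}\label{cor:dichotomy}
If the complex $\mathcal{H}$ consists of all proper subsets of $A$, then finitely many clones include $\Ol(\mathcal{H})$. For every other complex, $\cont$ clones do.
\end{corollary}
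\begin{proof}
We use Yablonski\u{\i}'s form of S{\l}upecki's criterion \cite{Yablonskii}: on a finite set with at least three elements, a clone that contains all non-surjective unary operations, and a surjective operation depending on at least two variables, contains all operations. So if a proper clone contains all non-surjective operations, each of its other members is a permutation applied to one variable. Such a clone is determined by the permutations it contains, and the first statement follows.

Otherwise, $\mathcal{H}$ lacks some set with $k-1$ elements. After renaming the elements we may assume $M\notin\mathcal{H}$. Then every operation with image in $\mathcal{H}$ is deficient, and $\Ol(\mathcal{H})\seq\Cl^{J}$ for all $J$.
\end{proof}

\section{Equational domains with a prescribed quotient}\label{s:quotient}
We now fix a finite algebra $B$ with at least two elements, and a maximal proper congruence $\theta$ of $B$. Given a surjection $\rho\colon A\to B$, we say that an operation $g$ on $A$ \emph{covers} an operation $q$ on $B$ if $\rho(g(x))=q(\rho(x))$ for all tuples $x$.

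\begin{theorem}[Prescribed quotients]\label{thm:quotient}
There are a set $A$ with $|A|=|B|+1$, a surjection $\rho\colon A\to B$, and $\cont$ clones $\Cl$ on $A$ with the following properties.
\begin{enumerate}[\textup{(}i\textup{)}]
\item $\Cl$ is constantive and equationally additive.
\item The kernel of $\rho$ is the monolith of $(A,\Cl)$.
\item The operations on $B$ covered by members of $\Cl$ are precisely the polynomial operations of $B$.
\end{enumerate}
\end{theorem}

The proof occupies this section. We need the following facts from tame congruence theory.

\begin{proposition}[P\'alfy; Hobby and McKenzie]\label{prop:tct}
At least one of the following holds.
\begin{enumerate}[\textup{(}a\textup{)}]
\item There is a unary polynomial operation $e=e\circ e$ of $B/\theta$, with image $U$ of size at least two, such that the operations $U^{n}\to U$ that are restrictions of polynomial operations of $B/\theta$ either all depend on at most one variable, or are the polynomial operations of a vector space on $U$ over a finite field.
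\item There are a unary polynomial operation $e=e\circ e$ of $B$, with image $U$ of size at least two, an element $a\in U$, and a binary polynomial operation $\wedge$ of $B$ under which $U$ is closed, such that for all $x,y\in U$
\begin{equation}\label{eq:pseudomeet}
x\wedge a=a\wedge x=x\wedge x=x\qquad\text{and}\qquad x\wedge(x\wedge y)=x\wedge y.
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
Consider the type of the prime quotient $\langle\theta,1_{B}\rangle$, which is also the type of the simple algebra $B/\theta$ \cite[Chapter 5]{HM}. Minimal sets are images of idempotent polynomial operations \cite[Theorems 2.8 and 2.11]{HM}. If the type is $\mathbf{1}$ or $\mathbf{2}$, take for $U$ a minimal set of $B/\theta$. Then (a) is the description of the minimal algebras of these types; see \cite{Palfy} and \cite[Chapter 4]{HM}. If the type is $\mathbf{3}$, $\mathbf{4}$, or $\mathbf{5}$, take for $U$ a $\langle\theta,1_{B}\rangle$-minimal set of $B$, and for $\wedge$ the pseudo-meet operation of \cite[Lemma 4.15]{HM}.
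\end{proof}

We refer to (a) and (b) as the \emph{Abelian} and the \emph{non-Abelian} case, respectively.

\subsection{Doubling an element}\label{ss:doubling}
Given $b\in B$, let $A\coloneqq B\cup\{*\}$ with $*\notin B$, and let $\rho\colon A\to B$ fix $B$ pointwise and send $*$ to $b$. Let $G_{0}$ consist of the following operations on $A$:
\begin{itemize}
\item the \emph{lifts} $x\mapsto q(\rho(x))$ of the operations $q\in\Pol B$;
\item all operations with values in $\{b,*\}$.
\end{itemize}
Observe that lifts never take the value $*$.

\begin{lemma}\label{lem:doubling}
Let $G$ be a set of operations on $A$, each covering a polynomial operation of $B$. Then $\Cl=\langle G_{0}\cup G\rangle$ has properties \textup{(i)--(iii)} of Theorem \ref{thm:quotient}.
\end{lemma}
\begin{proof}
All constants lie in $G_{0}$, so (i) follows from Lemma \ref{lem:discrete}. The lift of $q$ covers $q$, and an operation with values in $\{b,*\}$ covers the constant $b$. Since the operations that cover some member of $\Pol B$ form a clone, every member of $\Cl$ covers one. This gives (iii), and shows that the kernel of $\rho$ is a congruence. Finally, any two distinct elements of $A$ are sent to $b$ and $*$ by a unary member of $G_{0}$. So every non-identity congruence identifies $b$ with $*$, which is (ii).
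\end{proof}

Let us call a family $(g_{n})_{n\in I}$ of operations on $A$ \emph{independent} if each $g_{n}$ covers a polynomial operation of $B$, and
\begin{equation}\label{eq:independent}
g_{m}\notin\big\langle\,G_{0}\cup\{g_{n}\mid n\in I,\ n\neq m\}\,\big\rangle\qquad\text{for each }m\in I.
\end{equation}
We shall find an infinite independent family, for a suitable $b$, in each of the two cases.

\subsection{The Abelian case}\label{ss:abelian}
Let $p$ be a prime, and let $d\geq 4$ be a multiple of $p$. With $v_{1},\ldots,v_{d}$ the standard basis of $\FF_{p}^{d}$, set
\[
Z(d)\coloneqq\{0,\ v_{1},\ldots,v_{d},\ v_{1}+\cdots+v_{d}\}\seq\FF_{p}^{d}.
\]
In this subsection, affine maps and affine dependence are meant in the sense of linear algebra over $\FF_{p}$.

\begin{lemma}\label{lem:circuit}
Let $d,d'\geq 4$ be multiples of $p$. If $h\colon\FF_{p}^{d}\to\FF_{p}^{d'}$ is an affine map with $h^{-1}(Z(d'))=Z(d)$, then $d=d'$.
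\end{lemma}
\begin{proof}
Consider a vanishing linear combination of the points of $Z(d)$ whose coefficients sum to zero. If $v_{1}+\cdots+v_{d}$ has coefficient $\lambda$, then each $v_{i}$ has coefficient $-\lambda$, and $0$ has coefficient $(d-1)\lambda=-\lambda$. Conversely, each $\lambda$ gives such a combination. So $Z(d)$ is affinely dependent, while its proper subsets are not. The same holds for $Z(d')$.

Suppose the linear part of $h$ annihilates some $v\neq0$. Then $Z(d)+v=Z(d)$. Choose $z,z'\in Z(d)$ with $z'\notin\{z,z+v,z-v\}$. The four points $z$, $z+v$, $z'$, $z'+v$ are distinct, lie in $Z(d)$, and are affinely dependent. This is impossible, as $|Z(d)|\geq6$. Hence $h$ is injective. So $h(Z(d))$ is an affinely dependent subset of $Z(d')$ with $d+2$ elements. It must be all of $Z(d')$, whence $d=d'$.
\end{proof}

Assume now that (a) of Proposition \ref{prop:tct} holds, with $e$ and $U$ as stated there. Call a map $U^{m}\to U^{n}$ \emph{polynomial} if its components are restrictions of polynomial operations of $B/\theta$.

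\begin{lemma}\label{lem:antichain}
There are an infinite set $I$ of positive integers and non-empty proper subsets $Z_{n}\seq U^{n}$, for $n\in I$, such that if $m,n\in I$ and $h\colon U^{m}\to U^{n}$ is a polynomial map with $h^{-1}(Z_{n})=Z_{m}$, then $m=n$.
\end{lemma}
\begin{proof}
If $U$ is a vector space in characteristic $p$, identify its additive group with $\FF_{p}^{s}$. Polynomial maps are then affine over $\FF_{p}$. Take for $I$ the positive multiples of $2p$, set $Z_{n}\coloneqq Z(sn)$, and apply Lemma \ref{lem:circuit}.

Otherwise, each component of a polynomial map depends on at most one variable. Identify some two-element subset of $U$ with $\FF_{2}$. Take for $I$ the positive multiples of $4$, and set $Z_{n}\coloneqq Z(n)\seq\FF_{2}^{n}\seq U^{n}$. Given $h$ as in the statement, write a component of $h$ as $t(x_{j})$, with $t\colon U\to U$. Since $Z_{m}$ contains $(0,\ldots,0)$ and $(1,\ldots,1)$, and $h(Z_{m})\seq \FF_{2}^{n}$, we have $t(\FF_{2})\seq\FF_{2}$. Every map $\FF_{2}\to\FF_{2}$ is affine. So $h$ restricts to an affine map $\FF_{2}^{m}\to\FF_{2}^{n}$, to which Lemma \ref{lem:circuit} applies.
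\end{proof}

Choose $b\in B$ arbitrarily, and define the surjection $\varepsilon\colon A\to U$ by $\varepsilon(x)\coloneqq e(\rho(x)/\theta)$. For $n\in I$, $x_{0}\in A$, and $x\in A^{n}$, set
\begin{equation}\label{eq:gabelian}
g_{n}(x_{0},x)\coloneqq
\begin{cases}
* & \text{if }\rho(x_{0})=b\text{ and }\varepsilon(x)\in Z_{n},\\
\rho(x_{0}) & \text{otherwise.}
\end{cases}
\end{equation}

\begin{lemma}\label{lem:abelian}
The family $(g_{n})_{n\in I}$ in \eqref{eq:gabelian} is independent.
\end{lemma}
\begin{proof}
Each $g_{n}$ covers the projection onto $x_{0}$. Suppose \eqref{eq:independent} fails for $m$, and write $\Cl$ for the clone on its right-hand side.

The only projection that $g_{m}$ could equal is the one onto $x_{0}$. It does not, because $g_{m}(b,x)$ takes both values $b$ and $*$ as $x$ varies. Hence $g_{m}$ is obtained by applying one of the generators of $\Cl$ to members of $\Cl$. Now $g_{m}$ takes the value $*$, so that generator is not a lift. It also takes a value in $B\setminus\{b\}$, so the generator is not in $G_{0}$ at all. Therefore
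\begin{equation}\label{eq:decomposition}
g_{m}=g_{n}(t_{0},t_{1},\ldots,t_{n})
\end{equation}
for some $n\in I\setminus\{m\}$ and $t_{0},\ldots,t_{n}\in\Cl_{m+1}$. Applying $\rho$ to \eqref{eq:decomposition} we get $\rho(t_{0}(x_{0},x))=\rho(x_{0})$. Setting $x_{0}=b$, and asking when the two sides of \eqref{eq:decomposition} equal $*$, we find that for all $x\in A^{m}$
\begin{equation}\label{eq:preimage}
\varepsilon(x)\in Z_{m}\iff\big(\varepsilon(t_{1}(b,x)),\ldots,\varepsilon(t_{n}(b,x))\big)\in Z_{n}.
\end{equation}

By Lemma \ref{lem:doubling}, $t_{i}$ covers a polynomial operation of $B$, which induces a polynomial operation $q_{i}$ of $B/\theta$. Define the polynomial map $h\colon U^{m}\to U^{n}$ by $h_{i}(y)\coloneqq e(q_{i}(b/\theta,y))$, for $i=1,\ldots,n$. Given $y\in U^{m}$, choose $x\in B^{m}$ with $x_{j}/\theta=y_{j}$ for all $j$. Then $\varepsilon(x)=y$, because $e$ fixes $U$ pointwise, and $\varepsilon(t_{i}(b,x))=h_{i}(y)$. So \eqref{eq:preimage} yields $h^{-1}(Z_{n})=Z_{m}$, contradicting Lemma \ref{lem:antichain}.
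\end{proof}

\subsection{The non-Abelian case}\label{ss:nonabelian}
Assume that (b) of Proposition \ref{prop:tct} holds, with $e$, $U$, $a$, and $\wedge$ as stated there, and choose $b\in U\setminus\{a\}$. We shall use $S_{n}$, $R_{n}$, $f_{n}$, and $P_{n}$ from Section \ref{s:simple} for $k=3$, that is, over the set $\{0,1,2\}$.

If $x,y\in U$ and $x\wedge y=a$, then \eqref{eq:pseudomeet} gives $x=x\wedge a=x\wedge(x\wedge y)=a$, and then $y=a$. Hence the polynomial operation
\[
q_{n}(x_{1},\ldots,x_{n})\coloneqq e(x_{1})\wedge\big(e(x_{2})\wedge(\cdots\wedge e(x_{n}))\big)
\]
of $B$, which takes its values in $U$, satisfies
\begin{equation}\label{eq:top}
q_{n}(x)=a\iff e(x_{1})=\cdots=e(x_{n})=a.
\end{equation}
Define $\kappa\colon A\to\{0,1,2\}$ and, for $n\geq4$, the operation $g_{n}\colon A^{n}\to A$ by
\begin{equation}\label{eq:gnonabelian}
\kappa(x)\coloneqq
\begin{cases}
1 & \text{if }x=*,\\
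2 & \text{if }x\in B,\ e(x)=a,\\
0 & \text{otherwise,}
\end{cases}
\qquad
g_{n}(x)\coloneqq
\begin{cases}
* & \text{if }\kappa(x)\in S_{n},\\
q_{n}(\rho(x)) & \text{otherwise.}
\end{cases}
\end{equation}
Note that $\kappa(a)=2$ and $\kappa(b)=0$. Note also that, for $x\in A$, we have $\kappa(x)=2$ if, and only if, $e(\rho(x))=a$.

\begin{lemma}\label{lem:nonabelian}
The family $(g_{n})_{n\geq 4}$ in \eqref{eq:gnonabelian} is independent.
\end{lemma}
\begin{proof}
If $\kappa(x)\in S_{n}$, then each $e(\rho(x_{i}))$ is $a$ or $b$, and at least one is $b$. By \eqref{eq:pseudomeet}, $q_{n}(\rho(x))=b=\rho(*)$. Thus $g_{n}$ covers $q_{n}$.

We claim that
\begin{equation}\label{eq:hom}
\kappa(g_{n}(x))=f_{n}(\kappa(x))\qquad\text{for all }x\in A^{n}.
\end{equation}
If $\kappa(x)\in S_{n}$, both sides are $1$. If not, both sides lie in $\{0,2\}$. The left-hand side is then $2$ precisely when $q_{n}(\rho(x))=a$. By \eqref{eq:top} this means $\kappa(x)=(2,\ldots,2)$, which is the condition for the right-hand side to be $2$.

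Fix $m\geq 4$, and set
\[
Q\coloneqq\{u\in A^{R_{m}}\mid \kappa\circ u\in P_{m}\}.
\]
If $u$ is obtained by applying a lift, then $\kappa\circ u$ omits $1$. If $u$ has values in $\{b,*\}$, then $\kappa\circ u$ omits $2$. So $Q$ is closed under $G_{0}$. It is closed under $g_{n}$ for $n\neq m$, by \eqref{eq:hom} and Lemma \ref{lem:main}(iii). To prove \eqref{eq:independent} it remains to see that $Q$ is not closed under $g_{m}$. Define $\sigma\colon\{1,2\}\to A$ by $\sigma(1)=*$ and $\sigma(2)=a$, and let $u_{j}\coloneqq\sigma\circ\pi_{j}$. Then $\kappa\circ u_{j}=\pi_{j}$, so $u_{j}\in Q$. But by \eqref{eq:hom}
\[
\kappa\circ g_{m}(u_{1},\ldots,u_{m})=f_{m}|_{R_{m}},
\]
which is not in $P_{m}$ by Lemma \ref{lem:main}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quotient}]
By Proposition \ref{prop:tct} and Lemmas \ref{lem:abelian} and \ref{lem:nonabelian}, for some $b\in B$ there is an infinite independent family $(g_{n})_{n\in I}$. By \eqref{eq:independent} the clones $\langle G_{0}\cup\{g_{n}\mid n\in J\}\rangle$, for $J\seq I$, are pairwise distinct. By Lemma \ref{lem:doubling} they have the required properties.
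\end{proof}

\section{The three-element set}\label{s:three}
Taking $k=3$ in Theorem \ref{thm:simple} and $|B|=2$ in Theorem \ref{thm:quotient}, we obtain:

\begin{corollary}\label{cor:three}
There are exactly $\cont$ constantive equationally additive clones on a three-element set. Of these, $\cont$ are polynomial clones of simple algebras. Moreover, for each two-element algebra $B$, there are $\cont$ that are polynomial clones of algebras whose quotient modulo the monolith is $B$, up to isomorphism and polynomial equivalence.\qed
\end{corollary}

\begin{remark}
The simple examples are easily written out. On $\{0,1,2\}$, take $\sqcap$, all operations with values in $\{0,1\}$, and all operations with values in $\{0,2\}$. Then adjoin any selection of the operations $f_{n}$, $n\geq4$. Here $f_{n}$ sends $(2,\ldots,2)$ to $2$, the permutations of $(1,2,\ldots,2)$ and of $(2,1,\ldots,1)$ to $1$, and all other tuples to $0$. Distinct selections give distinct clones. By Corollary \ref{cor:dichotomy}, only finitely many clones remain if the operations with values in $\{1,2\}$ are adjoined as well.
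\end{remark}

\begin{thebibliography}{99}

\bibitem{ADH}
I.~\'Agoston, J.~Demetrovics, and L.~Hann\'ak, \emph{On the number of clones containing all constants (a problem of R.~McKenzie)}, Lectures in Universal Algebra (Szeged, 1983), Colloq. Math. Soc. J\'anos Bolyai, vol.~43, North-Holland, 1986, pp.~21--25.

\bibitem{ABR}
E.~Aichinger, M.~Behrisch, and B.~Rossi, \emph{On when the union of two algebraic sets is algebraic}, Aequationes Math., published online, 2024.

\bibitem{AMM}
E.~Aichinger, P.~Mayr, and R.~McKenzie, \emph{On the number of finite algebraic structures}, J. Eur. Math. Soc. \textbf{16} (2014), 1673--1686.

\bibitem{DMR}
E.~Yu. Daniyarova, A.~G. Myasnikov, and V.~N. Remeslennikov, \emph{Algebraic geometry over algebraic structures. IV. Equational domains and codomains}, Algebra and Logic \textbf{49} (2011), 483--508.

\bibitem{HM}
D.~Hobby and R.~McKenzie, \emph{The structure of finite algebras}, Contemporary Mathematics, vol.~76, American Mathematical Society, 1988.

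\bibitem{JM}
Ju.~I. Janov and A.~A. Mu\v{c}nik, \emph{Existence of $k$-valued closed classes without a finite basis}, Dokl. Akad. Nauk SSSR \textbf{127} (1959), 44--46 (Russian).

\bibitem{Lau}
D.~Lau, \emph{Function algebras on finite sets}, Springer Monographs in Mathematics, Springer, 2006.

\bibitem{Lehtonen}
E.~Lehtonen, \emph{Descending chains and antichains of the unary, linear, and monotone subfunction relations}, Order \textbf{23} (2006), 129--142.

\bibitem{Palfy}
P.~P. P\'alfy, \emph{Unary polynomials in algebras, I}, Algebra Universalis \textbf{18} (1984), 262--273.

\bibitem{Pinus}
A.~G. Pinus, \emph{Algebraically equivalent clones}, Algebra and Logic \textbf{55} (2017), 501--506.

\bibitem{Pippenger}
N.~Pippenger, \emph{Galois theory for minors of finite functions}, Discrete Math. \textbf{254} (2002), 405--419.

\bibitem{Post}
E.~L. Post, \emph{The two-valued iterative systems of mathematical logic}, Annals of Mathematics Studies, no.~5, Princeton University Press, 1941.

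\bibitem{Yablonskii}
S.~V. Yablonski\u{\i}, \emph{Functional constructions in a $k$-valued logic}, Trudy Mat. Inst. Steklov. \textbf{51} (1958), 5--142 (Russian).

\end{thebibliography}

\end{document}
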